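# Free algebras in Ore extensions of fields: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Gonçalves proved that, for a field $K$ of characteristic zero, the division ring $K(x;\sigma,\delta)$ is locally PI or contains a free algebra on two generators over its center. Their proof rests on $p$-adic dynamics and on Hrushovski's twisted Lang–Weil theorem. We give a short proof that assumes only textbook algebra. The new step works in every characteristic, and it removes the hypothesis on the characteristic from the theorem.

## 1. Introduction

Let $\sigma$ be an automorphism of a field $K$ and let $\delta$ be a $\sigma$-derivation. The Ore extension $K[x;\sigma,\delta]$ is defined by the rule $xc=\sigma(c)x+\delta(c)$ for $c\in K$. Its division ring of fractions is denoted $K(x;\sigma,\delta)$. An algebra is *locally PI* if each finitely generated subalgebra satisfies a polynomial identity.

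**Theorem 1** (Bell–Gonçalves [BG1, Theorem 1.1]). *If $K$ has characteristic zero, then $K(x;\sigma,\delta)$ is locally PI or contains a free algebra on two generators over its center.*

### Previous results

Makar-Limanov [ML] found a free algebra in the division ring of the Weyl algebra in characteristic zero. Lorenz [Lo] and Shirvani–Gonçalves [SG] treated special classes of automorphisms. Bell and Rogalski [BR] proved the dichotomy, in any characteristic, in the following cases:

- derivations;
- automorphisms over an uncountable base field;
- automorphisms induced by a regular automorphism of a quasi-projective variety.

The remaining difficulty was a birational map over a countable field, whose iterates may contract divisors.

Bell and Gonçalves overcame this in characteristic zero, and theirs is the only proof of Theorem 1 that I know of. It uses Amerik's theorem on non-preperiodic algebraic points [Am], which depends on Hrushovski's theorem [Hr]. It also uses the $p$-adic parametrization of orbits from [BGT] and an induction on transcendence degree that lifts free algebras from residue division rings. Through the criteria of [BR], it assumes Makar-Limanov's theorem as well.

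### What is new

We prove Theorem 1 without any of those ingredients, by way of the following statement.

**Theorem 2.** *Let $D$ be a division ring of any characteristic, let $K\subseteq D$ be a commutative subfield, and let $x\in D^*$ satisfy $xKx^{-1}=K$. If some $a\in K$ commutes with no positive power of $x$, then $D$ contains a free algebra on two generators over its center.*

It follows that Theorem 1 also holds in positive characteristic (Corollary 7). Bell and Rogalski expected this [BR, §1], and to my knowledge it had not been proved.

The new ingredient is Proposition 4, whose idea is as follows. A birational map and its inverse contract only finitely many divisors. Work over the prime field $k$. For large $m$, the residue fields of those divisors contain no element of degree $m$ over $k$. The residue field is constant along an orbit, so a divisor whose residue field does contain such an element is never contracted. Such divisors are easy to produce: in characteristic zero, take the zeros of
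$$a^m+2,\qquad a^m+3,\qquad 2a^m+5 .$$
If all of these divisors were periodic, then $a$ would be periodic.

The other steps are adaptations of known arguments. They are credited where they occur and are proved in full.

### Conventions and background

Throughout, $k$ is the prime field, and "almost all" means "all but finitely many". A *valuation* of a field $L$ is a discrete valuation $v$ mapping $L^*$ onto $\mathbb Z$, with $v(0)=\infty$. It is determined by its ring $\mathcal O_v$, and its residue field is denoted $\kappa(v)$. For $\sigma\in\operatorname{Aut}L$, the valuation $v\sigma=v\circ\sigma$ has ring $\sigma^{-1}(\mathcal O_v)$, so $\kappa(v\sigma)\cong\kappa(v)$.

The deepest facts we use are these two.

- **(F1)** The integral closure of $k[t_1,\dots,t_d]$ in a finite extension $L$ of $k(t_1,\dots,t_d)$ is a finitely generated $k$-algebra with fraction field $L$ [Ei, Corollary 13.13].
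- **(F2)** Let $A$ be an integrally closed noetherian domain. Its localizations at height-one primes are discrete valuation rings with intersection $A$. Each nonzero element of $A$ lies in only finitely many height-one primes [Ma, Theorems 11.5 and 12.4].

## 2. A wandering valuation

The first lemma collects standard properties of prime divisors.

**Lemma 3.** *Let $L$ be a finitely generated field extension of $k$. There is a set $V$ of valuations of $L$, trivial on $k$, with the following properties.*

- (a) *If $f\in L^*$, then $v(f)=0$ for almost all $v\in V$.*
- (b) *If $f\in L^*$ and $v(f)=0$ for all $v\in V$, then $f$ is algebraic over $k$.*
- (c) *For each $v\in V$, the elements of $\kappa(v)$ algebraic over $k$ have bounded degree.*
- (d) *If $\sigma\in\operatorname{Aut}L$, then $v\sigma\in V$ for almost all $v\in V$.*

*Proof.* Choose a transcendence basis $t_1,\dots,t_d$. Let $A_+$ and $A_-$ be the integral closures in $L$ of $k[t_1,\dots,t_d]$ and $k[t_1^{-1},\dots,t_d^{-1}]$. Let $V$ consist of the valuations with ring $A_{\mathfrak p}$, where $A\in\{A_+,A_-\}$ and $\mathfrak p$ is a height-one prime of $A$. Then (a) follows from (F1) and (F2).

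(b) By (F2), $f\in A_+\cap A_-$. Polynomial rings are integrally closed, so the minimal polynomial of $f$ over $k(t_1,\dots,t_d)$ has coefficients in $k[t_1,\dots,t_d]\cap k[t_1^{-1},\dots,t_d^{-1}]=k$.

(c) The field $\kappa(v)=\operatorname{Frac}(A/\mathfrak p)$ has some finite degree $N$ over a purely transcendental extension of $k$. Irreducible polynomials over $k$ remain irreducible over that extension, so $N$ is a bound.

(d) Fix $A\in\{A_+,A_-\}$. Let $0\ne g\in A$ be a common denominator for the images under $\sigma^{\pm1}$ of a finite generating set of $A$. With $B=\sigma(A)$ and $h=\sigma(g)$, we have
$$B\subseteq A[1/g],\qquad A\subseteq B[1/h].$$
Let $\mathcal O_v=A_{\mathfrak p}$ and assume $v(g)=v(h)=0$, which excludes only finitely many $v$. Then $B\subseteq\mathcal O_v$. Every element of $\mathcal O_v$ is a fraction $r/s$ with $r,s\in A$ and $v(s)=0$. After multiplying both by a power of $h$, we may take $r,s\in B$. Thus $\mathcal O_v=B_{\mathfrak q}$, where $\mathfrak q=\{r\in B:v(r)>0\}$. This prime has height $\dim\mathcal O_v=1$. Hence $\mathcal O_{v\sigma}=A_{\sigma^{-1}(\mathfrak q)}$, and $v\sigma\in V$. ∎

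Call a valuation $v$ of $L$ *wandering* for $\sigma$ if, for each $f\in L^*$, we have $v(\sigma^n f)=0$ for almost all $n\in\mathbb Z$.

**Proposition 4.** *Let $L$ be a finitely generated field extension of $k$, and let $\sigma\in\operatorname{Aut}L$. If some $a\in L$ has infinite $\sigma$-orbit, then $\sigma$ has a wandering valuation.*

*Proof.* Take $V$ as in Lemma 3. By (a), it suffices to find $v$ whose orbit $\{v\sigma^n:n\in\mathbb Z\}$ is infinite and contained in $V$. Note that $a$ is transcendental over $k$, since its orbit is infinite.

*Step 1: an invariant subset of $V$.* By (d), the set
$$E=\{v\in V: v\sigma\notin V\text{ or }v\sigma^{-1}\notin V\}$$
is finite. By (c), for a sufficiently large odd prime $m$, the set
$$W=\{v\in V:\kappa(v)\text{ contains an element of degree }m\text{ over }k\}$$
is disjoint from $E$. Since $\kappa(v\sigma^{\pm1})\cong\kappa(v)$, it follows that $\sigma$ permutes $W$. If $W$ contains an infinite orbit, we are done. Suppose, for a contradiction, that all orbits in $W$ are finite.

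*Step 2: eigenvectors.* Let $P,Q\in k[T]$ be irreducible of degree $m$, and put $f=P(a)/Q(a)$. We claim that
$$\sigma^n(f)/f\ \text{ is algebraic over $k$ for all sufficiently divisible } n\ge1. \tag{1}$$

First let $v\in V\setminus W$. For every $z\in L$,
$$v(P(z))=m\min(0,v(z))=v(Q(z)).$$
Indeed, if $v(z)<0$, the leading terms dominate. If $v(z)\ge0$, the residue of $z$ is not a root of $P$ or $Q$, because $v\notin W$. Taking $z=\sigma^n(a)$ gives $v(\sigma^nf)=0$ for all $n\in\mathbb Z$.

Next, the set $W_f=\{v\in W:v(f)\ne0\}$ is finite. For sufficiently divisible $n$, the map $v\mapsto v\sigma^n$ fixes each member of $W_f$, and therefore permutes $W\setminus W_f$. So $v(\sigma^nf)=v(f)$ for all $v\in W$, and hence for all $v\in V$. Now (b) gives (1).

*Step 3: a periodic element.* Suppose $k=\mathbb Q$. The polynomials
$$P=T^m+2,\qquad Q=T^m+3,\qquad P+Q=2T^m+5$$
are irreducible by Eisenstein's criterion. So (1) applies both to $f=P(a)/Q(a)$ and to $f+1$. For some $n\ge 1$ we obtain
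$$\sigma^n(f)=\lambda f,\qquad \sigma^n(f+1)=\mu(f+1),$$
with $\lambda,\mu$ algebraic over $k$. Then $(\lambda-\mu)f=\mu-1$. Since $f$ is transcendental, $\lambda=\mu=1$.

Suppose instead that $k=\mathbb F_p$, a case not needed for Theorem 1. There are $(p^m-p)/m\ge2$ monic irreducible polynomials of degree $m$. Let $P,Q$ be two of them, and put $f=P(a)/Q(a)$. By (1), $\sigma^n(f)=\lambda f$ for some $n\ge1$, with $\lambda$ in a finite subfield $\mathbb F$ of $L$. Since $\sigma(\mathbb F)=\mathbb F$, the map $\sigma^n$ permutes the finite set $\mathbb Ff$.

In both cases some positive power of $\sigma$ fixes $f$. That power permutes the finitely many roots in $L$ of the nonzero polynomial $P(T)-fQ(T)$. One of these roots is $a$, whose orbit is infinite. This is a contradiction. ∎

*Credit.* The idea of obtaining an eigenvector from periodic divisors appears in [BR, Proposition 3.3], where it is attributed to Bell, Rogalski and Sierra. There, contracted divisors are avoided by using the uncountability of the base field. Step 1 replaces that assumption. In birational geometry, property (d) is exploited in [CC], and function fields of contracted divisors are used as invariants in [LS].

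## 3. From a wandering valuation to a free algebra

In the next proof, the choice of $b$ follows [BR, Lemma 2.4]. The independence argument is Makar-Limanov's method, in the form developed in [BR, Theorem 2.2] and [FFG, Theorem 2.2].

Words are always ordered first by length and then lexicographically.

**Proposition 5.** *Let $L$ be a subfield of a division ring $D$, and let $\sigma\in\operatorname{Aut}L$ have a wandering valuation $v$. Suppose that $x\in D$ satisfies $xc=\sigma(c)x$ for all $c\in L$, and that $1,x,x^2,\dots$ are left linearly independent over $L$. Then for some $b\in L$, the elements*
$$y_1=(x-1)^{-1}b,\qquad y_2=(x-1)^{-1}b^2$$
*freely generate a free $k$-algebra.*

*Proof. Choice of $b$.* For $f\in L$, the set
$$S(f)=\{n\in\mathbb Z:v(\sigma^nf)<0\}$$
is finite, and it is nonempty for some $f$. Choose $b$ so that $S(b)$ is nonempty and has the least possible diameter. We claim that if $\alpha,\beta\in L$ are fixed by $\sigma$ and not both zero, then
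$$\alpha b+\beta b^2\ne c-\sigma(c)\quad\text{for all }c\in L. \tag{2}$$

Nonzero fixed elements have valuation $0$, since $v$ is wandering. If $v(z)<0$, then $z$ and $z^2$ have distinct negative valuations. Therefore $S(\alpha b+\beta b^2)=S(b)$.

Suppose equality holds in (2). Then $S(c)$ is nonempty, say with minimum $r$ and maximum $s$. Since $S(\sigma c)=S(c)-1$, each of $r-1$ and $s$ belongs to exactly one of $S(c)$ and $S(\sigma c)$. So both belong to $S(c-\sigma c)=S(b)$. Thus $S(c)$ has smaller diameter than $S(b)$, a contradiction. This proves (2).

*Independence of the words.* Let $R$ be the subring $\bigoplus_{n\ge0}Lx^n$. For a word $u=i_1\cdots i_\ell$ in the letters $1,2$, put
$$e_u=y_{i_1}\cdots y_{i_\ell}(x-1)^{-1}+R,$$
an element of the left $R$-module $D/R$. It suffices to show that the $e_u$ are left linearly independent over $L$.

Degrees show that $(x-1)^{-1}\notin R$, so $e_\emptyset\ne0$. We also have
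$$(x-1)e_\emptyset=0,\qquad (x-1)e_{iu}=b^ie_u\quad(i=1,2).$$
Since $(x-1)c=(\sigma(c)-c)+\sigma(c)(x-1)$ for $c\in L$, every finite linear combination satisfies
$$(x-1)\sum_u c_ue_u=\sum_u\bigl(\sigma(c_u)-c_u+\sigma(c_{1u})b+\sigma(c_{2u})b^2\bigr)e_u. \tag{3}$$

Suppose the $e_u$ are dependent, and let $w$ be the first word for which $e_w$ lies in the span of its predecessors. Then $w\neq\emptyset$, and there is a relation $\sum c_ue_u=0$ with $c_w=1$ and $c_u=0$ for $u>w$. The right side of (3) is then zero and involves only words $u<w$. The corresponding $e_u$ are independent, so every coefficient on that side vanishes.

For words $u$ of the same length as $w$, this says that $\sigma(c_u)=c_u$. Now write $w=iu$. The coefficient of $e_u$ gives
$$c_{1u}b+c_{2u}b^2=c_u-\sigma(c_u).$$
Here $c_{1u}$ and $c_{2u}$ are fixed by $\sigma$, and one of them is $c_w=1$. This contradicts (2). ∎

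To pass from the prime field to the center, we use a lemma of Makar-Limanov and Malcolmson [MM, Lemma 1].

**Lemma 6.** *Let $D$ be a division ring with center $Z$. If $y_1,y_2\in D$ freely generate a free $k$-algebra $A$, then they freely generate a free $Z$-algebra.*

*Proof.* Suppose the homomorphism $Z\otimes_kA\to D$ has a nonzero kernel. Choose a nonzero element $\sum_{i=1}^r z_i\otimes f_i$ of the kernel with $r$ minimal. Then $r\ge2$, and each of the families $(z_i)$ and $(f_i)$ is linearly independent over $k$. By subtracting a multiple of $f_1$ from $f_2$ and adjusting $z_1$, we may assume that $f_1,f_2$ have distinct leading words $u_1,u_2$.

For $y\in\{y_1,y_2\}$, the shorter tensor $\sum_{i\ge2}z_i\otimes(f_iyf_1-f_1yf_i)$ lies in the kernel, so it is zero. Hence $f_2yf_1=f_1yf_2$, and comparing leading words gives $u_2yu_1=u_1yu_2$. If $u_1,u_2$ have equal length, they are equal. Otherwise the longer begins with the shorter followed by $y$, for both choices of $y$. Either case is impossible. ∎

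## 4. Proofs of the theorems

The reduction to a finitely generated field adapts [BR, Proposition 3.2]; see also [BG2, §5].

**Proof of Theorem 2.** By Lemma 6, it suffices to find two free generators over $k$. Put $\sigma(c)=xcx^{-1}$ for $c\in K$, and $a_n=\sigma^n(a)$. The $a_n$ are distinct, and $x^na=a_nx^n$. So the powers of $x$ are eigenvectors, with distinct eigenvalues, of the left $K$-linear map $d\mapsto da$ on $D$. They are therefore left linearly independent over $K$.

The words of length $n+1$ in $x$ and $ax$ are the elements
$$a_0^{\epsilon_0}a_1^{\epsilon_1}\cdots a_n^{\epsilon_n}x^{n+1},\qquad \epsilon_i\in\{0,1\}.$$
If $x$ and $ax$ are free generators over $k$, we are done. Otherwise $F(a_0,\dots,a_n)=0$ for some nonzero $F\in k[T_0,\dots,T_n]$ of degree at most one in each variable. Take $n$ minimal. Then $n\ge1$, since $a\notin k$. Put $L=k(a_0,\dots,a_{n-1})$.

Write $F=G+HT_n$ with $G,H\in k[T_0,\dots,T_{n-1}]$. If $H$ vanished at $(a_0,\dots,a_{n-1})$, so would $G$, and minimality would force $G=H=0$. We can therefore solve for $a_n$, which gives $a_n\in L$.

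The same argument applies with $T_0$ in place of $T_n$, because $\sigma^{-1}$ turns a relation among $a_1,\dots,a_n$ into one among $a_0,\dots,a_{n-1}$. It gives $a_0\in k(a_1,\dots,a_n)=\sigma(L)$. Hence $\sigma(L)=L$.

By Proposition 4, $\sigma|_L$ has a wandering valuation. Proposition 5 now provides the free generators. ∎

**Proof of Theorem 1.** Let $D=K(x;\sigma,\delta)$. We begin with a standard change of variable. If $\sigma(c)\ne c$ for some $c\in K$, put
$$x'=xc-cx=(\sigma(c)-c)x+\delta(c).$$
For $b\in K$ we have $x'b=(xb)c-c(xb)=\sigma(b)x'$. Thus $K[x;\sigma,\delta]=K[x';\sigma]$, and only two cases need to be considered.

*Case 1: $\delta=0$.* If some element of $K$ has infinite $\sigma$-orbit, apply Theorem 2. Otherwise every finite subset of $D$ lies in $K_n(x;\sigma)$ for some $n\ge1$, where $K_n$ is the fixed field of $\sigma^n$. Since $[K_n:K_1]\le n$, the ring $K_n[x;\sigma]$ is a finite module over its central subring $K_1[x^n]$. So $K_n(x;\sigma)$ is finite-dimensional over its center and satisfies a standard identity. That identity is multilinear, so it also holds on the span of $K_n(x;\sigma)$ over the center of $D$. Hence $D$ is locally PI.

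*Case 2: $\sigma=\mathrm{id}$ and $\delta\neq0$.* Choose $c\in K$ with $\delta(c)\ne0$, and put $t=c\,\delta(c)^{-1}x$. Then $tc=ct+c$, so
$$c^{-n}tc^n=t+n\qquad(n\in\mathbb Z).$$
Thus $c^{-1}$ normalizes the subfield $\mathbb Q(t)$ of $D$, and no positive power of $c^{-1}$ commutes with $t$. Apply Theorem 2. ∎

**Corollary 7.** *Theorem 1 holds in every characteristic. Moreover, for any field $K$, the division ring $K(x;\sigma)$ contains a free algebra on two generators over its center if and only if some element of $K$ has infinite $\sigma$-orbit.*

*Proof.* The change of variable and Case 1 did not use the characteristic. Case 1 also proves the second assertion, since a free algebra on two generators is not PI. For Case 2 in positive characteristic, use [BR, Theorem 1.2]: for any derivation $\delta$ of any field $K$, the ring $K(x;\delta)$ contains a free algebra on two generators if and only if it is not locally PI. Lemma 6 gives freeness over the center. ∎
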